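\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\e}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak}
\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1}\ {\sl #2}\par}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof:}\ }
\newcommand{\cqfd}{\hfill$\square$\par}

\begin{document}

\centerline{\bf Functoriality of Khovanov homology from one Lee coefficient}
\vskip 24pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We give a short proof of Vogel's theorem that the Khovanov complex of any Frobenius algebra of rank $2$ extends to a monoidal functor on cobordisms of oriented links. The proof needs no formula for the Reidemeister maps, computes no movie move, and does not assume functoriality up to sign.

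\medskip
\noindent{\bf Keywords:} Khovanov homology, link cobordism, Frobenius algebra, Lee homology.

\noindent{\bf Mathematics Subject Classification (2020):} 57K18, 57K45

\sect{Introduction.}
\medskip

Khovanov [Kh1] attached a complex to every oriented link diagram and a chain map to every elementary cobordism. The complex can be built from any Frobenius algebra of rank $2$ [Kh3]. Jacobsson [Ja], Khovanov [Kh2] and Bar-Natan [BN] showed that the map of a link cobordism is an isotopy invariant up to sign. Caprau [Ca], Clark, Morrison and Walker [CMW] and Blanchet [Bl] removed the sign by modifying the construction of the complex. Vogel [Vo] removed it for the original complex.

Let $K$ be a commutative ring and let $R=K[X]/(X^2-hX-t)$, with $h,t\in K$, carry an arbitrary structure of Frobenius $K$-algebra. Write $\mathscr L$ for the category of oriented links in $\R^3$ and isotopy classes of oriented cobordisms, and $\mathscr C_K$ for the homotopy category of complexes of $K$-modules. We reprove the main theorem of [Vo].

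\stat{Theorem A:}{There is a monoidal functor $\Psi:\mathscr L\to\mathscr C_K$ such that, whenever $D$ is a diagram of $L$, the complex $\Psi(L)$ is isomorphic to the Khovanov complex $C(D;R)$.}
\medskip

As in [Vo], births, deaths and saddles are sent to the usual maps, corrected by units of $R$ (see 5.3). The other two theorems of [Vo], on weights and on closed surfaces, are not treated here.

Vogel writes down the Reidemeister maps, evaluates them on eleven families of movie moves (one with the help of a computer), and solves the resulting equations for correction factors. The shortest earlier proof we know, and the closest to ours, is Sano's [Sa], for the standard counit. Sano normalizes each elementary map by its action on Lee's classes. He computes this action case by case from the explicit Reidemeister maps, and then applies Bar-Natan's theorem of functoriality up to sign, whose proof has its own list of cases.

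We keep Sano's normalization and remove both lists. To a chain map $f$ we attach one integer $\mu(f)$, a matrix entry of $f$ in Lee's basis. A Reidemeister map is local, so its matrix is diagonal. It is also invertible over $\Z$, so $\mu(f)=\pm1$, and we choose the sign that gives $\mu(f)=1$. The two sides of any movie move then lie in one infinite cyclic group, on which $\mu$ is a homomorphism, and $\mu$ takes the value $1$ on both. Hence they are equal.

The ingredients of this argument have earlier sources. The cyclic group is that of [CMW, Corollary 3.2], where the two sides are then compared move by move. Lee's basis [Le] is obtained as in [We] and [BM], and the sum over orientations in 3.4 follows Rasmussen [Ra]. Deformed theories were used to compare the two sides of movie moves in [Bl] and [ETW]. The contribution of this note is to show that these ingredients can be combined so that nothing is left to compute.

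Besides standard facts on diagrams and on $2$-dimensional TQFTs, we quote two results: the invariance of the complex of a tangle under Reidemeister moves (2.5), and the topological theorem of Carter and Saito (4.3). Everything else is proved below.

\sect{1. Frobenius algebras and their twists.}

\para{1.1 Notation.} A commutative Frobenius algebra defines a TQFT $\Phi$ [Ko]. Its value on an orientable cobordism depends only on the genus and the boundary circles of each component, so orientations play no role in it. If $p$ is a point of a closed curve $\Gamma$ and $u$ is in the algebra, $u_p$ denotes multiplication by $u$ on the factor of $\Phi(\Gamma)$ given by the circle through $p$. Such a multiplication can be moved freely along a connected component of a cobordism.

The {\it standard} Frobenius structure on $R$ is
$$\e^\circ(1)=0,\qquad \e^\circ(X)=1,\qquad \Delta^\circ(1)=X\otimes1+1\otimes X-h\,(1\otimes 1).$$
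We denote it by $R^\circ$. The given counit $\e$ and the counit $\e^\circ$ both identify $R$ with its $K$-dual as an $R$-module. So there is a unit $\omega\in R$ with
$$\e(u)=\e^\circ(\omega^{-1}u),\qquad \Delta(u)=\Delta^\circ(\omega u).$$

Curves and link diagrams in the plane are always shaded like a checkerboard, with the unbounded region unshaded. For an embedded closed curve $\Gamma$, let $F(\Gamma)$ be the compact shaded surface that it bounds. Call a circle of $\Gamma$ {\it outer} if it is the outer boundary of a component of $F(\Gamma)$. Let $\theta_\Gamma$ be the automorphism of $\Phi(\Gamma)$ that multiplies the factor of each outer circle by $\omega$.

\stat{1.2 Lemma:}{Let $\Gamma'$ be obtained from $\Gamma$ by a saddle move in the plane, and let $\gamma$ and $\gamma^\circ$ be the maps it induces for $R$ and $R^\circ$. Put $\eta=\chi(F(\Gamma'))-\chi(F(\Gamma))=\pm1$. If $p$ lies on a modified circle of $\Gamma'$, then
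$$\theta_{\Gamma'}\,\gamma^\circ=\omega_p^{(\eta-1)/2}\,\gamma\,\theta_\Gamma.$$}

\pf If $\Gamma$ has $N$ circles, then $(\chi(F(\Gamma))+N)/2$ of them are outer. Circles that are not modified keep their type. So the number of outer circles among the modified ones changes by $(\eta-1)/2$ at a merge, where $\gamma=\gamma^\circ$. It changes by $(\eta+1)/2$ at a split, where $\gamma=\omega_p\gamma^\circ$. Now move all the factors $\omega$ to $p$.\cqfd

\para{1.3 The universal algebra.} Unless $R$ is mentioned, we work with indeterminates $h,t$, the ring $k=\Z[h,t]$, and the algebra $A=k[X]/(X^2-hX-t)$ with its standard structure. Give $X$ and $h$ degree $-2$, and $t$ degree $-4$. For a curve with $m$ circles, grade $\Phi(\Gamma)=A^{\otimes m}$ so that $1^{\otimes m}$ has degree $m$. Then a cobordism $S$ induces a map of degree $\chi(S)$, and
\begin{equation}
\text{the part of degree $m$ of $A^{\otimes m}$ is }\Z\cdot1^{\otimes m}.
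\end{equation}

Setting $h=1$ and $t=0$ turns $k$ into $\Z$ and $A$ into $\Z e_+\oplus\Z e_-$, where $e_+=X$ and $e_-=1-X$. We have
\begin{equation}
1=e_++e_-,\quad e_\pm^2=e_\pm,\quad e_+e_-=0,\quad \Delta(e_\pm)=\pm e_\pm\otimes e_\pm,\quad \e(e_\pm)=\pm1.
\end{equation}

\sect{2. Complexes of diagrams and of tangles.}
\medskip

Paragraphs 2.1 to 2.3 recall the formalism of [BN].

\para{2.1 Flat tangles.} Let $B$ be a disc with $2n$ marked boundary points. A flat tangle is a compact $1$-manifold in $B$ with these endpoints. Two flat tangles $a,b$, placed on the bottom and top of $B\times[0,1]$ and joined by vertical segments, form a closed curve $\overline a\cup b$. Put
$$\Hom(a,b)=\Phi(\overline a\cup b),\quad\text{with degrees lowered by }n.$$
A surface $S\subset B\times[0,1]$ bounded by this curve has a value in $\Hom(a,b)$, of degree $\chi(S)-n$. If components may be labelled by elements of $A$, these values span $\Hom(a,b)$, because the curve bounds disjoint discs.

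Morphisms are composed, and glued in the plane, by gluing surfaces. This is well defined: the value of the glued surface comes from the values of the pieces by applying $\Phi$ to a cobordism that depends only on their boundaries. Degrees add under both operations. When $n=0$, a morphism acts as a linear map $\Phi(a)\to\Phi(b)$.

\para{2.2 The complex $C(T)$.} Let $T$ be an oriented tangle diagram, of writhe $w$. A state $s$ chooses a smoothing of each crossing and gives a flat tangle $T_s$. Let $Y_s$ be the set of crossings at which $s$ differs from the oriented smoothing, $r(s)$ the sum of their signs, and $\Lambda_s$ the top exterior power of $\Z^{Y_s}$. Put
$$C(T)=\bigoplus_s\Lambda_s\otimes T_s,\qquad
d=\sum_{x\text{ positive}}(x\wedge\,\cdot\,)\otimes\gamma_x+\sum_{x\text{ negative}}\iota_x\otimes\gamma_x .$$
Here $\gamma_x$ is the saddle at the crossing $x$ and $\iota_x$ is contraction with $x$. The summand of $s$ has homological degree $r(s)$, and its internal degree is shifted by $r(s)+w$. Chain maps always preserve the homological degree, and their {\it degree} means the internal one.

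This is the usual cube of smoothings, with signs that make its squares anticommute. Any two such systems of signs differ by a mod $2$ cocycle of the cube, hence by a coboundary, and so give isomorphic complexes.

For a link diagram $D$ we apply $\Phi$ and regard $C(D)$ as a complex of $k$-modules. Using $R$ in place of $A$, and forgetting the internal degree, gives the Khovanov complex $C(D;R)$.

\para{2.3 Local maps.} Suppose a disc $B$ cuts $D$ into a tangle $T$ inside and a part $E$ outside. Wedge product identifies $C(D)$ with the total complex obtained by gluing the cube of $E$ to $C(T)$. Hence a chain map $g:C(T)\to C(T')$ induces a chain map
$$1_E\otimes g:C(E\cup T)\to C(E\cup T')$$
of the same degree, and homotopic maps induce homotopic maps. We say that $1_E\otimes g$ is {\it supported in $B$}. It is then also supported in any larger disc, and it commutes with $u_p$ for every non-crossing point $p$ of $E$. Maps induced in disjoint discs commute with each other.

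\stat{2.4 Proposition:}{The complexes $C(D;R^\circ)$ and $C(D;R)$ are isomorphic.}

\pf The sign $\eta$ of the saddle at a crossing $x$ only records whether a shaded band is removed or attached. It is therefore a number $\eta(x)$ independent of the state. Choose a point $p(x)$ on an edge ending at $x$. On the summand of a state $s$ apply
$$\theta_{D_s}\prod_x\omega_{p(x)},$$
where $x$ runs over the crossings with $\eta(x)=-1$ at which $s$ has the smoothing that is the target of $\gamma_x$. These maps are invertible, and by Lemma 1.2 they intertwine the two differentials.\cqfd

\medskip
This statement is due to Khovanov [Kh3, Proposition 3]. Other proofs are in [Vo, 2.8], which also uses Euler characteristics, and in [INY].

\stat{2.5 Theorem {\rm([BN, Theorems 1 and 3])}:}{If two oriented tangle diagrams $T,T'$ differ by a Reidemeister move, there is a homotopy equivalence $C(T)\to C(T')$ of degree $0$.}
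\medskip

Bar-Natan proves this for cobordisms modulo three relations, all of which hold in 2.1. A sphere has value $\e(1)=0$ and a torus has value $\e(2X-h)=2$. A tube joining sheets $i$ and $j$ can be replaced by the label $X_i+X_j-h$, which gives his four-tube relation. We use only the existence of the equivalence.

Let $T,T'$ be oriented tangle diagrams in $B$ with the same $2n$ oriented endpoints. Place $T$, with its orientation reversed, on the bottom of $B\times[0,1]$, and $T'$ on the top. This gives an oriented link diagram $\overline T\cup T'$ on a sphere, in which $T$ appears as its mirror image.

\stat{2.6 Proposition:}{Suppose that $\overline T\cup T'$ represents the trivial link with $m$ components. Then the group $G(T,T')$ of homotopy classes of chain maps $C(T)\to C(T')$ of degree $m-n$ is infinite cyclic.}

\pf Put $U=\overline T\cup T'$. The complex $\Hom(C(T),C(T'))$ is the sum of the modules $\Hom(T_s,T'_{s'})=\Phi(\overline{T_s}\cup T'_{s'})$, one for each state $(s,s')$ of $U$. Its differential is a signed sum of the saddles at the crossings of $U$, those of $T$ being run backwards, as they are for the mirror image. The summand of $(s,s')$ has homological degree $r(s')-r(s)$ and internal shift $r(s')-r(s)+w(T')-w(T)-n$. Since mirroring reverses the signs of crossings, this complex is isomorphic to $C(U)$ with internal degrees lowered by $n$.

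Thus $G(T,T')$ is the part of degree $m$ of $H^0(C(U))$. By Theorem 2.5 and Reidemeister's theorem, $H^0(C(U))\cong A^{\otimes m}$. The result follows from (1).\cqfd

\para{2.7 Lee's basis.} Let $C_1(D)$ be the complex of abelian groups obtained from $C(D)$ by setting $h=1$, $t=0$. Let $o$ be any orientation of the link, not necessarily the given one. Take the smoothing compatible with $o$. Label each of its circles by $e_+$ if the shading is on its left and by $e_-$ otherwise. Tensoring with a generator of $\Lambda_s$ gives an element $v_o\in C_1(D)$. For the given orientation we have $\Lambda_s=\Z$; we take the generator $1$ and call the resulting element $v_D$.

\stat{2.8 Lemma:}{The $v_o$ are cycles, and their classes form a $\Z$-basis of the homology of $C_1(D)$.}

\pf A state with circles labelled by $e_\pm$ determines a colouring of the edges of $D$ by signs. By (2), the differential preserves this colouring. So $C_1(D)$ is a direct sum of subcomplexes $C_\kappa$, one for each colouring $\kappa$. The subcomplex $C_\kappa$ has one generator for each state whose smoothings join only edges of equal colour.

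If the four ends at some crossing have the same colour, then by (2) the saddle at this crossing exhibits $C_\kappa$ as the cone of an isomorphism, and $C_\kappa$ is acyclic. Otherwise each crossing admits at most one smoothing, and it admits one exactly when each of its two strands changes colour there. The side on which a strand sees the shading also changes at every crossing. So the remaining nonzero summands correspond to the orientations $o$, and they are the groups $\Z v_o$.\cqfd

\sect{3. Elementary moves.}

\para{3.1 Movies.} An {\it elementary move} is a Reidemeister move, a birth, a death or an oriented saddle move, performed on an oriented diagram in a disc that contains nothing else. A {\it movie} is a finite sequence of elementary moves and planar isotopies. Its {\it trace} is the oriented cobordism it describes.

We give each step a chain map $f$. A planar isotopy induces an isomorphism by relabelling crossings and circles. An elementary move in $B$ gets the map $1_E\otimes g$, where $g$ is the cup, the cap, the saddle, or any equivalence provided by Theorem 2.5. In each case $g$ has degree $\chi(S)-n$, where $S$ is the part of the trace over $B$.

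\para{3.2 The coefficient $\mu$.} A chain map $f:C(D)\to C(D')$ induces a map from the homology of $C_1(D)$ to that of $C_1(D')$. Let $f_{o',o}$ be its integer matrix in the bases of Lemma 2.8. Define $\mu(f)$ to be the entry from $v_D$ to $v_{D'}$. It is additive in $f$ and depends only on the homotopy class of $f$.

If $f$ is supported in $B$, then
\begin{equation}
f_{o',o}=0\quad\text{unless $o$ and $o'$ agree outside $B$.}
\end{equation}
Indeed, $f$ commutes with $(e_\pm)_p$ for $p\in E$, so it preserves the colours outside $B$. The shadings of $D$ and $D'$ agree there, and colour and shading together determine the orientation.

\stat{3.3 Lemma:}{The map $f$ of any step of a movie satisfies $\mu(f)=\pm1$.}

\pf A planar isotopy sends $v_D$ to $v_{D'}$.

For a Reidemeister move, agreement outside $B$ is a bijection between the orientations of $D$ and those of $D'$, and it matches the given ones. So the matrix of $f$ is diagonal by (3). It is invertible over $\Z$, because $f$ is a homotopy equivalence. Its diagonal entries are therefore $\pm1$.

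For the other moves we read the answer from (2). A birth sends $v_D$ to $v_D\otimes(e_++e_-)$, and one of the two terms is $v_{D'}$. A death sends $v_D$ to $\pm v_{D'}$. So does an oriented saddle, because its two arcs run in opposite directions along one region and hence carry the same label.\cqfd

\medskip
For a movie $M$ whose steps have maps $f_1,\dots,f_N$, define
$$\Psi(M)=\bigl(\mu(f_N)f_N\bigr)\circ\dots\circ\bigl(\mu(f_1)f_1\bigr).$$
Every factor in this product has $\mu=1$.

\stat{3.4 Lemma:}{If the trace of $M$ has no closed component, then $\mu(\Psi(M))=1$.}

\pf Let $D_0,\dots,D_N$ be the diagrams of $M$. Multiplying matrices expresses $\mu(\Psi(M))$ as a sum over sequences of orientations $o_i$ of $D_i$, with $o_0$ and $o_N$ the given ones. The sequence of given orientations contributes $1$.

Consider any nonzero term, and mark the link components on which $o_i$ differs from the given orientation. In each step, the link components that bound the same component of its trace are all marked or all unmarked. For a planar isotopy this is clear, and for an elementary move it follows from (3). (For a saddle, note that its four arcs, two before and two after, are joined in a cycle through their endpoints on $\partial B$.)

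So the marked components sweep out a union of components of the trace of $M$. This union misses $D_0$ and $D_N$, so it is closed, and therefore empty. Thus there is no other nonzero term.\cqfd

\sect{4. Movie moves.}

\para{4.1 Definition:} {\sl Let $M$ be a movie all of whose steps take place in a disc $B$, where it leads from a tangle $T$ to a tangle $T'$. We call $M$ simple in $B$ if the part of its trace over $B$ is a disjoint union of discs, and the boundary $\overline T\cup T'$ of this part is a trivial link.}

\stat{4.2 Proposition:}{Let $M$ and $M'$ be movies from $D$ to $D'$ that are simple in the same disc $B$. Then $\Psi(M)$ and $\Psi(M')$ are homotopic, whichever equivalences were chosen in 3.1.}

\pf Let $m$ be the number of components of $\overline T\cup T'$. Over $B$, each of the two traces consists of $m$ discs. Hence $\Psi(M)=1_E\otimes g$ and $\Psi(M')=1_E\otimes g'$, where $g$ and $g'$ have degree $m-n$. They define elements of the group $G(T,T')\cong\Z$ of Proposition 2.6.

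Neither trace has a closed component. By Lemma 3.4, the homomorphism
$$G(T,T')\longrightarrow\Z,\qquad z\longmapsto\mu(1_E\otimes z)$$
takes the value $1$ on both $g$ and $g'$. A nonzero homomorphism $\Z\to\Z$ is injective, so $g$ and $g'$ are homotopic.\cqfd

\medskip
A single Reidemeister move is simple in its disc. So the homotopy class of $\Psi(M)$, for any movie $M$, is independent of the choices made in 3.1.

Call a link {\it generic} if its projection to the plane is a diagram.

\stat{4.3 Theorem {\rm(Carter and Saito [CS]; see also [CRS])}:}{Every cobordism between generic links is isotopic to the trace of a movie. Two movies whose traces are isotopic relative to the boundary are related by a finite sequence of the following changes:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[\rm(a)] composing, subdividing or deforming planar isotopies, or inserting or deleting a constant one;
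\item[\rm(b)] pushing a planar isotopy past an elementary move, which is replaced by its image;
\item[\rm(c)] exchanging consecutive elementary moves in disjoint discs;
\item[\rm(d)] one of the fifteen movie moves, in any of its variants.
\end{itemize}}

The fifteen moves are drawn in [BN, Figures 11--13]. We need only the following fact about them, which is also noted in [CMW, Section 3.2]: {\it both sides of each movie move are simple in its disc}. Indeed, the trace of either side consists of at most four sheets lying at different heights, and each sheet is a disc. The boundary of each sheet crosses itself at most twice, so it is unknotted.

\stat{4.4 Corollary:}{The homotopy class of $\Psi(M)$ depends only on the isotopy class of the trace of $M$.}

\pf The changes (a) do not affect the relabelling maps. For (b), transport the map of the elementary move by the isotopy. This preserves $\mu$ and gives a permitted choice of map for the image move, and we have seen that the choice does not matter. For (c), the two composites agree up to sign by 2.3. Both have $\mu=1$ by Lemma 3.4, so the sign is $+$. Case (d) is Proposition 4.2.\cqfd

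\sect{5. Functoriality.}

\para{5.1 The monoidal structure.} The product $L\sqcup L'$ in $\mathscr L$ places two links side by side, after shrinking their first coordinates into the negative and positive half-lines. The associativity and unit constraints are traces of isotopies that move only this coordinate. Generic links form a full monoidal subcategory $\mathscr L_0$, in which the constraints are planar isotopies. Every link is isotopic to a generic one, so the inclusion $\mathscr L_0\subset\mathscr L$ is a monoidal equivalence. It is thus enough to construct $\Psi$ on $\mathscr L_0$.

\para{5.2 Proof of Theorem A:} Send a generic link with diagram $D$ to $C(D)$, and the trace of a movie $M$ to $\Psi(M)$. By Theorem 4.3 and Corollary 4.4, this is a functor $\mathscr L_0\to\mathscr C_k$.

Wedge product gives isomorphisms $C(D)\otimes C(D')\to C(D\sqcup D')$, and $C(\emptyset)=k$. These isomorphisms are associative and unital, with the constraints of $\mathscr L_0$ acting by relabelling. They send $v_D\otimes v_{D'}$ to $v_{D\sqcup D'}$.

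If a step of a movie on $D$ has map $f$, the same step on $D\sqcup D'$ has map $f\otimes1$, and $\mu(f\otimes1)=\mu(f)$. Hence $\Psi(M\sqcup1)=\Psi(M)\otimes1$, and likewise $\Psi(1\sqcup M')=1\otimes\Psi(M')$. Since $M\sqcup M'=(M\sqcup1)\circ(1\sqcup M')$, the isomorphisms above are natural, and the functor is monoidal.

Finally, extend scalars along the homomorphism $k\to K$ given by the coefficients of the polynomial defining $R$. This preserves homotopies and tensor products. We obtain a monoidal functor to $\mathscr C_K$ whose value on a link with diagram $D$ is $C(D;R^\circ)$. By Proposition 2.4, this complex is isomorphic to $C(D;R)$.\cqfd

\para{5.3 Remark:} If $R=R^\circ$, as in the theories of Khovanov and Lee, then $\Psi$ sends every elementary move to the usual map up to sign. For general $R$, transport $\Psi$ to the complexes $C(D;R)$ by Proposition 2.4, using the same points $p(x)$ before and after a birth, death or saddle. Each of these moves is then sent to the map given by the TQFT of $R$, multiplied on the modified component by $\pm\omega^j$ with $j\in\{-1,0,1\}$. For a saddle this is Lemma 1.2, and for a birth or a death it follows from the formulas of 1.1.

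\sect{References:}
\begin{list}{}{\leftmargin 50pt \labelsep 8pt \labelwidth 42pt \itemsep 0pt}
\item[{[Bl]}] C. Blanchet -- {\sl An oriented model for Khovanov homology}, J. Knot Theory Ramifications {\bf 19} (2010), 291--312.
\item[{[BM]}] D. Bar-Natan, S. Morrison -- {\sl The Karoubi envelope and Lee's degeneration of Khovanov homology}, Algebr. Geom. Topol. {\bf 6} (2006), 1459--1469.
\item[{[BN]}] D. Bar-Natan -- {\sl Khovanov's homology for tangles and cobordisms}, Geom. Topol. {\bf 9} (2005), 1443--1499.
\item[{[Ca]}] C. Caprau -- {\sl sl(2) tangle homology with a parameter and singular cobordisms}, Algebr. Geom. Topol. {\bf 8} (2008), 729--756.
\item[{[CMW]}] D. Clark, S. Morrison, K. Walker -- {\sl Fixing the functoriality of Khovanov homology}, Geom. Topol. {\bf 13} (2009), 1499--1582.
\item[{[CRS]}] J. S. Carter, J. H. Rieger, M. Saito -- {\sl A combinatorial description of knotted surfaces and their isotopies}, Adv. Math. {\bf 127} (1997), 1--51.
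\item[{[CS]}] J. S. Carter, M. Saito -- {\sl Reidemeister moves for surface isotopies and their interpretation as moves to movies}, J. Knot Theory Ramifications {\bf 2} (1993), 251--284.
\item[{[ETW]}] M. Ehrig, D. Tubbenhauer, P. Wedrich -- {\sl Functoriality of colored link homologies}, arXiv:1703.06691.
\item[{[INY]}] N. Ito, K. Nakagane, J. Yoshida -- {\sl Remark on twists of Frobenius algebra and link homology}, arXiv:2508.13731.
\item[{[Ja]}] M. Jacobsson -- {\sl An invariant of link cobordisms from Khovanov homology}, Algebr. Geom. Topol. {\bf 4} (2004), 1211--1251.
\item[{[Kh1]}] M. Khovanov -- {\sl A categorification of the Jones polynomial}, Duke Math. J. {\bf 101} (2000), 359--426.
\item[{[Kh2]}] M. Khovanov -- {\sl An invariant of tangle cobordisms}, Trans. Amer. Math. Soc. {\bf 358} (2006), 315--327.
\item[{[Kh3]}] M. Khovanov -- {\sl Link homology and Frobenius extensions}, Fund. Math. {\bf 190} (2006), 179--190.
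\item[{[Ko]}] J. Kock -- {\sl Frobenius algebras and 2D topological quantum field theories}, LMS Student Texts 59, Cambridge University Press (2003).
\item[{[Le]}] E. S. Lee -- {\sl An endomorphism of the Khovanov invariant}, Adv. Math. {\bf 197} (2005), 554--586.
\item[{[Ra]}] J. Rasmussen -- {\sl Khovanov homology and the slice genus}, Invent. Math. {\bf 182} (2010), 419--447.
\item[{[Sa]}] T. Sano -- {\sl Fixing the functoriality of Khovanov homology: a simple approach}, arXiv:2008.02131.
\item[{[Vo]}] P. Vogel -- {\sl Functoriality of Khovanov homology}, arXiv:1505.04545.
\item[{[We]}] S. Wehrli -- {\sl A spanning tree model for Khovanov homology}, J. Knot Theory Ramifications {\bf 17} (2008), 1561--1574.
\end{list}

\end{document}
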